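\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gone}{\mathsf{G}_1}
\newcommand{\gfin}{\mathsf{G}_{fin}}
\newcommand{\PP}{\mathsf{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[On a problem of Berner and Juh\'asz]{Gaps, fields, and a problem of Berner and Juh\'asz}
\author{Claude}
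\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the point-picking game, one player names open sets, the other picks a point
from each of them, and the first player wins if the picked points form a dense set.
Berner and Juh\'asz asked in 1984 whether there is, in ZFC, a regular space on which
this game is undetermined. We answer positively, by a direct construction from a Hausdorff gap.

The space is countable, and the game on it is undetermined at every countably infinite length.
Any countably many of its subsets have the same closures as in some finer topology
homeomorphic to that of the rationals. The space can be taken to be a field, with separately
continuous and jointly sequentially continuous operations.
\end{abstract}

\maketitle

\emph{It is an error to believe that rigor in the proof is the enemy of simplicity.}

\medskip

\rightline{David Hilbert, Paris Congress 1900}

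\bigskip

\section{Introduction and summary}

Menger's Conjecture is equivalent to the determinacy, on all sets of reals, of a game in which
finitely many sets are selected from each of a sequence of open covers. Fremlin and Miller
refuted it in ZFC. Tsaban and Zdomskyy \cite{TZ} gave a general method for producing
counterexamples directly, with no division into cases according to the ambient set theory, and
showed that the counterexamples can be fields.

There are two basic ways to vary this game: one may select single elements instead of finite sets,
and one may select from dense sets instead of open covers. For three of the four resulting games,
it has long been known whether ZFC provides an undetermined instance. The fourth is dual to the
point-picking game of Berner and Juh\'asz (1984). They asked whether ZFC provides a regular space
on which their game is undetermined. We refer to this as the \emph{Berner--Juh\'asz Problem}.

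Section \ref{game} introduces the games. It also isolates a strong property of countable spaces
which defeats every strategy of the player who picks the points.

Section \ref{problem} reviews earlier work on the problem, and solves it. The only set theoretic
ingredient of the solution is a Hausdorff gap, and no division into cases is needed.

In Section \ref{long} we prove that the game on the same space is undetermined at every countably
infinite length, in an extreme manner. Any strategy of one player allows a dense outcome, and any
strategy of the other allows a closed discrete outcome.

In Section \ref{fields} we turn the example into a field. Section \ref{SP} treats the related
selection principles, and shows that the game with finite selections is undetermined on our space as well.
Section \ref{remarks} describes some limits on possible improvements.

\section{The point-picking game}\label{game}

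\subsection{Menger's Conjecture and determinacy}
Let $\N=\{0,1,\dots\}$. A natural number $m$ is identified with $\{0,\dots,m-1\}$, so that
$a\sm m=\{n\in a: n\ge m\}$ for $a\sbst\N$.

Fix a space $X$. Let $\cO$ be the family of its open covers, and $\cD$ the family of its dense
subsets. In each round $n\in\N$ of the game $\gfin(\cO,\cO)$, ONE presents an open cover and TWO
selects finitely many of its members. TWO wins if all selected sets together cover $X$.
In $\gfin(\cD,\cD)$, ONE presents dense sets, TWO selects finitely many points from each, and TWO
wins if the set of all selected points is dense. In $\gone(\cO,\cO)$ and $\gone(\cD,\cD)$, TWO
selects one element per round. A game is \emph{undetermined} if neither player has a winning strategy.

By theorems of Hurewicz \cite{Hur} and Telg\'arsky \cite{Tel}, $\gfin(\cO,\cO)$ is undetermined on
a set of reals exactly when this set has Menger's property and is not $\sigma$-compact. Such sets
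exist in ZFC \cite{FM, TZ}, and function spaces over suitable ones provide undetermined instances of
$\gfin(\cD,\cD)$ \cite{Sch, BD}. The game $\gone(\cO,\cO)$ is undetermined on a set of reals exactly
when this set is uncountable and has Rothberger's property \cite{Gal, Paw}. Such sets exist under
the Continuum Hypothesis, but not in Laver's model for Borel's Conjecture \cite{Lav}.

The remaining game $\gone(\cD,\cD)$ is dual \cite{Sch} to the case $\alpha=\omega$ of the following one.

\begin{defn}[Berner--Juh\'asz \cite{BJ}]
Let $\alpha$ be an infinite ordinal. In each round $\beta<\alpha$ of the \emph{point-picking game}
$\PP_\alpha(X)$, Alice names a nonempty open set $W_\beta\sbst X$, and then Bob picks a point
$x_\beta\in W_\beta$. The \emph{outcome} is the set $\{x_\beta:\beta<\alpha\}$. Alice wins if the
outcome is dense in $X$, and Bob wins otherwise.
\end{defn}

A \emph{$\pi$-base} is a family of nonempty open sets such that every nonempty open set contains
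one of them. We need only the countable case of the following result of \cite{BJ}, and include its proof.

\begin{lem}\label{pibase}
Let $X$ be a countable space. Alice has a winning strategy in $\PP_\omega(X)$ if, and only if,
$X$ has a countable $\pi$-base.
\end{lem}
\begin{proof}
Alice wins by listing a countable $\pi$-base. Conversely, Bob has only countably many finite
sequences of moves, so a strategy of Alice uses only countably many open sets. If a nonempty open set
$U$ contains none of them, then Bob defeats the strategy by always picking outside $U$.
\end{proof}

\subsection{Spaces that imitate the rationals}

\begin{defn}
A countable space $(X,\tau)$ \emph{imitates the rationals} if, for each countable family $\cC$ of
subsets of $X$, there is a topology $\rho\supseteq\tau$ on $X$ such that $(X,\rho)$ is homeomorphic
to $\Q$, and $\cl_\rho A=\cl_\tau A$ for all $A\in\cC$.
\end{defn}

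\begin{thm}\label{Bob}
Assume that $X$ imitates the rationals. Then each strategy of Bob in $\PP_\omega(X)$ allows a play
with dense outcome.
\end{thm}
\begin{proof}
Let $\sigma$ be a strategy of Bob. For each finite sequence $p$ of moves of Alice, put
$$D_p=\{\sigma(p^\frown W): W\mbox{ is a nonempty open set}\}.$$
As $\sigma(p^\frown W)\in W$, the set $D_p$ is dense. For each $x\in D_p$, fix a move $W(p,x)$
with $\sigma(p^\frown W(p,x))=x$.

Let $S$ be the smallest set that contains the empty sequence, and contains $p^\frown W(p,x)$ whenever
$p\in S$ and $x\in D_p$. Then $S$ is countable. Take a finer topology $\rho$, homeomorphic to that
of $\Q$, in which all sets $D_p$, $p\in S$, are dense. Let $\{B_n:n\in\N\}$ be a base for $\rho$
consisting of nonempty sets.

In round $n$, Alice's earlier moves form some $p\in S$. She chooses $x_n\in D_p\cap B_n$ and
plays $W(p,x_n)$, to which Bob replies with $x_n$. The outcome is dense with respect to $\rho$, and
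therefore in $X$.
\end{proof}

Call a nonempty family $\cT$ of topologies on a set \emph{$\sigma$-descending} if, for any countably
many members of $\cT$, some member of $\cT$ is contained in all of them.

\begin{lem}\label{reflect}
Let $\cT$ be a $\sigma$-descending family of topologies on a countable set $X$, and let
$\tau=\bigcap\cT$. For each countable family $\cC$ of subsets of $X$, there is $\rho\in\cT$ such
that $\cl_\rho A=\cl_\tau A$ for all $A\in\cC$.
\end{lem}
\begin{proof}
Fix $A\sbst X$, and let $\hat A=\bigcup_{\rho\in\cT}\cl_\rho A$. Closures grow as the topology
becomes coarser. Thus $\hat A\sbst\cl_\tau A$ and, since $\hat A$ is countable, there is
$\rho_A\in\cT$ such that $\cl_\rho A=\hat A$ for all $\rho\in\cT$ with $\rho\sbst\rho_A$.
Every member of $\cT$ contains such a $\rho$. It follows that $\hat A$ is closed in every member
of $\cT$, and hence $\hat A=\cl_\tau A$. Finally, take $\rho\in\cT$ contained in $\rho_A$ for all $A\in\cC$.
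\end{proof}

Thus, the intersection of a $\sigma$-descending family of topologies homeomorphic to that of $\Q$
imitates the rationals. What remains is to make such an intersection regular, while denying it a
countable $\pi$-base.

\section{A problem of Berner and Juh\'asz}\label{problem}

\subsection{History}
Berner and Juh\'asz \cite{BJ} used $\diamondsuit$ to construct a regular space on which their game is
undetermined, and asked for an example in ZFC. Juh\'asz \cite{Juh} obtained one from Martin's Axiom
for countable posets. Dow and Gruenhage \cite{DG} constructed examples from special filters, which
exist under Martin's Axiom for $\sigma$-centered posets. Scheepers \cite{Sch} found examples among
function spaces over sets of reals. These require an uncountable set with Rothberger's property, and
are therefore unavailable in Laver's model. The problem is restated by Daniels, Kunen and Zhou
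\cite{DKZ}, who treated the variant in which Bob picks open sets, and in Section 13 of
Tsaban's problem list \cite{Ts}.

The closest ZFC result known to us is the following.

\begin{thm}[Dow \cite{Dow}]\label{DowThm}
There is a countable regular Fr\'echet--Urysohn space with no countable $\pi$-base.
\end{thm}

In a countable Fr\'echet--Urysohn space, one can form a dense set by selecting one point from each
of a given sequence of dense sets \cite{GSa}. This defeats those strategies of ONE in $\gone(\cD,\cD)$
that ignore the moves of TWO. However, the selection property does not in general defeat all
strategies \cite{Sch}. Our construction does not use Theorem \ref{DowThm}, and gives a short proof
of a stronger version (Corollary \ref{wspace}).

Two of our ingredients have been used before. Nyikos used a Hausdorff gap to obtain a countable
Fr\'echet--Urysohn $\alpha_2$ space that is not first countable (see \cite{GSz}). That space has a
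single nonisolated point, and thus a countable $\pi$-base. It reappears below as the subspace
$\{0\}\cup\{e_n:n\in\N\}$. Group topologies defined by restricting finite supports are familiar
from the work on Malykhin's problem \cite{GSz, HR}.

\subsection{A direct construction from a gap}
For $a,b\sbst\N$, write $a\as b$ if $a\sm b$ is finite.

\begin{thm}[Hausdorff \cite{Hau}]\label{gap}
There are infinite sets $a_\xi,b_\xi\sbst\N$, $\xi<\omega_1$, such that:
\begin{enumerate}
\item $a_\xi\as a_\eta$ and $b_\xi\as b_\eta$ whenever $\xi\le\eta$.
\item $a_\xi\cap b_\eta$ is finite for all $\xi,\eta$.
\item If $c\sbst\N$ and $a_\xi\as c$ for all $\xi$, then $c\cap b_\eta$ is infinite for some $\eta$.
\end{enumerate}
\end{thm}

Fix such sets for the rest of the paper. Let $G$ be a countable abelian group, and let $E_n$,
$n\in\N$, be nonzero subgroups of $G$ whose sum is direct. Fix nonzero elements $e_n\in E_n$.
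Until Section \ref{fields}, the reader may think of $G$ as the group of finite subsets of $\N$ under
symmetric difference, with $E_n=\{\emptyset,\{n\}\}$.

For $a\sbst\N$, let $G_a=\bigoplus_{n\in a}E_n$. Choose a representative from each coset of $G_\N$,
with $0$ representing $G_\N$ itself. Each $x\in G$ is uniquely a sum $r+\sum_n x(n)$, where $r$ is a
representative, $x(n)\in E_n$, and $x(n)=0$ for all but finitely many $n$. Define
$$\supp x=\{n: x(n)\neq 0\},\qquad x\rest k=r+\sum_{n<k}x(n).$$

\begin{defn}\label{topology}
For $\xi<\omega_1$, let $\tau_\xi$ be the group topology on $G$ in which the subgroups
$G_{a_\xi\sm m}$, $m\in\N$, form a neighborhood base at $0$. The \emph{gap topology} on $G$ is
$$\tau=\bigcap_{\xi<\omega_1}\tau_\xi.$$
\end{defn}

Explicitly, $U\in\tau$ if for each $x\in U$ and each $\xi<\omega_1$, we have
$x+G_{a_\xi\sm m}\sbst U$ for all large enough $m$. Unless otherwise indicated, $G$ carries the gap topology.

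\begin{lem}\label{imitates}
The family $\{\tau_\xi:\xi<\omega_1\}$ is $\sigma$-descending, and $G$ imitates the rationals.
Moreover, $G$ is a $T_1$ space without isolated points, and its translations are homeomorphisms.
\end{lem}
\begin{proof}
The subgroups $G_{a_\xi\sm m}$, $m\in\N$, are infinite and their intersection is $\{0\}$. Thus
$(G,\tau_\xi)$ is countable, metrizable and has no isolated points. By Sierpi\'nski's Theorem, it is
homeomorphic to $\Q$. If $\xi\le\eta$, then $G_{a_\xi\sm m}\sbst G_{a_\eta\sm m}$ for all large $m$,
and so $\tau_\eta\sbst\tau_\xi$. Hence the family is $\sigma$-descending, and Lemma \ref{reflect}
applies. The remaining assertions hold for each $\tau_\xi$, and pass to the intersection.
\end{proof}

An intersection of regular topologies need not be regular. In our case, a single operation shrinks
an open set to one that is clopen in all topologies $\tau_\xi$ at once.

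\begin{lem}\label{zerodim}
$G$ is zero-dimensional, and consequently regular and Hausdorff.
\end{lem}
\begin{proof}
Since translations are homeomorphisms, it suffices to consider an open set $U$ containing $0$. Let
$$V=\{x\in G: x\rest k\in U\mbox{ for all }k\}.$$
Then $0\in V$. As $x\rest k=x$ for large $k$, we have $V\sbst U$.

$V$ is closed: If $x\rest k\notin U$, then each $y\in x+G_{\N\sm k}$ satisfies
$y\rest k=x\rest k\notin U$. Thus $x+G_{a_\xi\sm k}$ is disjoint from $V$, for all $\xi$.

$V$ is open: Let $x\in V$ and $\xi<\omega_1$. Take $m$ such that $\supp x\sbst m$ and
$x+G_{a_\xi\sm m}\sbst U$, and let $y\in x+G_{a_\xi\sm m}$. For $k\le m$ we have
$y\rest k=x\rest k\in U$. For $k>m$ we have $y\rest k\in x+G_{a_\xi\sm m}\sbst U$.
Therefore $y\in V$.
\end{proof}

So far, only the sets $a_\xi$ were used. The other side of the gap enters now.

\begin{lem}\label{otherside}
For each nonempty open set $W\sbst G$, there is $\eta<\omega_1$ such that for each $m$, the support
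of some point of $W$ meets $b_\eta\sm m$.
\end{lem}
\begin{proof}
Fix $x\in W$, and let $c=\{n\notin\supp x: x+e_n\in W\}$. Since $W$ is open, $a_\xi\as c$ for
all $\xi$. By Theorem \ref{gap}(3), $c\cap b_\eta$ is infinite for some $\eta$. For each
$n\in c\cap b_\eta$, the point $x+e_n$ is in $W$ and has $n$ in its support.
\end{proof}

The following theorem solves the Berner--Juh\'asz Problem.

\begin{thm}\label{main}
$G$ is a countable regular space, and the game $\PP_\omega(G)$ is undetermined.
\end{thm}
\begin{proof}
Regularity is Lemma \ref{zerodim}. By Lemma \ref{imitates} and Theorem \ref{Bob}, Bob has no winning
strategy. By Lemma \ref{pibase}, it remains to show that $G$ has no countable $\pi$-base.

Let $W_i$, $i\in\N$, be nonempty open sets. For each $i$, take $\eta_i$ as in Lemma \ref{otherside},
and let $\eta=\sup_i\eta_i$. Since $b_{\eta_i}\as b_\eta$, each $W_i$ has a point whose support meets
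$b_\eta$. Thus, no $W_i$ is contained in the subgroup $G_{\N\sm b_\eta}$. But this subgroup is open:
by Theorem \ref{gap}(2), for each $\xi$ it contains $G_{a_\xi\sm m}$ for all large $m$.
\end{proof}

\section{Games of countable length}\label{long}

On any countable space, Alice wins the game of length $\omega_1$: as long as Bob's points are not
dense, she plays the complement of their closure. We show that on $G$, no countable length helps her
at all. The counting argument of Lemma \ref{pibase} is no longer available, since there are continuum
many positions after the first $\omega$ rounds.

\begin{lem}\label{discrete}
Let $A\sbst G$ and $\eta<\omega_1$. Assume that for each $m$, the supports of all but finitely many
points of $A$ meet $b_\eta\sm m$. Then $A$ is closed and discrete. In particular, $A$ is nowhere dense.
\end{lem}
\begin{proof}
Let $y\in G$ and $\xi<\omega_1$. Take $m$ such that $\supp y\sbst m$ and $a_\xi\cap b_\eta\sbst m$.
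No point of $y+G_{a_\xi\sm m}$ has support meeting $b_\eta\sm m$, so this set contains only finitely
many points of $A$. It follows that every subset of $A$ is closed in every $\tau_\xi$, and hence in
$\tau$. The last assertion holds because $G$ has no isolated points.
\end{proof}

We state the next lemma abstractly, since it will be used again in Section \ref{SP}.

\begin{lem}\label{diagonal}
Let $\alpha<\omega_1$. Let $P$ be a set of sequences of lengths at most $\alpha$, whose entries are
pairs $(v,s)$ with $s$ a finite subset of $\N$. Assume that $P$ contains the empty sequence, is closed
under unions of chains, and satisfies:
\begin{enumerate}
\item[$(*)$] For each $p\in P$ of length less than $\alpha$, there is $\eta<\omega_1$ such that for
each $m$, there is a pair $(v,s)$ with $p^\frown(v,s)\in P$ and $s\sbst b_\eta\sm m$.
\end{enumerate}
Then there are $\langle(v_\beta,s_\beta):\beta<\alpha\rangle\in P$ and $\eta<\omega_1$ such that for
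each $m$, we have $s_\beta\sbst b_\eta\sm m$ for all but finitely many $\beta$.
\end{lem}
\begin{proof}
Fix an injection $h:\alpha\to\N$. Say that $q\in P$ is an \emph{$(\eta,m)$-extension} of $p\in P$ if $q$
extends $p$, and each new entry $q(\beta)=(v_\beta,s_\beta)$ satisfies
$$s_\beta\sbst b_\eta\sm\max\{m,h(\beta)\}.$$
If $\zeta\le\eta$, then $b_\zeta\as b_\eta$. Therefore, for each $m$ there is $m'$ such that every
$(\zeta,m')$-extension is an $(\eta,m)$-extension.

For $\beta\le\gamma\le\alpha$, write $\beta\to\gamma$ for the following assertion: For each $p\in P$
of length $\beta$ there is $\eta$ such that for all $m$, $p$ has an $(\eta,m)$-extension of length
$\gamma$. Trivially $\gamma\to\gamma$, and $(*)$ gives $\delta\to\delta+1$ for $\delta<\alpha$.
We prove, by induction on $\gamma$, that $\beta\to\gamma$ for all $\beta<\gamma$.

There are ordinals $\beta=\gamma_0\le\gamma_1\le\cdots$ with supremum $\gamma$, such that
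$\gamma_i\to\gamma_{i+1}$ for all $i$. Indeed, if $\gamma$ is a limit, then by the induction hypothesis
any increasing cofinal sequence starting at $\beta$ will do. If $\gamma=\delta+1$, take
$\gamma_1=\delta$, and $\gamma_i=\gamma$ for $i\ge 2$.

Let $p\in P$ have length $\beta$. For finite sequences $t$ of natural numbers, define $p_t\in P$ of
length $\gamma_{|t|}$ and $\eta_t<\omega_1$ by recursion, starting with $p_\emptyset=p$. Given $p_t$,
let $\eta_t$ witness $\gamma_{|t|}\to\gamma_{|t|+1}$ for $p_t$. For each $j$, let $p_{t^\frown j}$ be an
$(\eta_t,j)$-extension of $p_t$ of length $\gamma_{|t|+1}$.

Let $\eta=\sup_t\eta_t<\omega_1$. Given $m$, choose numbers $j_0,j_1,\dots$ successively, so large that
$p_{(j_0,\dots,j_i)}$ is an $(\eta,m)$-extension of $p_{(j_0,\dots,j_{i-1})}$ for each $i$. The union
of these sequences is an $(\eta,m)$-extension of $p$ of length $\gamma$. This completes the induction.

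In particular, for some $\eta$ the empty sequence has an $(\eta,0)$-extension of length $\alpha$.
As $h$ is injective, this extension is as required.
\end{proof}

\begin{thm}\label{longthm}
Let $\omega\le\alpha<\omega_1$. In the game $\PP_\alpha(G)$:
\begin{enumerate}
\item Each strategy of Bob allows a play whose outcome is dense.
\item Each strategy of Alice allows a play whose outcome is closed and discrete.
\end{enumerate}
In particular, $\PP_\alpha(G)$ is undetermined.
\end{thm}
\begin{proof}
(1) Apply Theorem \ref{Bob} to the first $\omega$ rounds.

(2) Fix a strategy of Alice. Let $P$ consist of all sequences
$\langle(x_\beta,s_\beta):\beta<\gamma\rangle$, $\gamma\le\alpha$, in which the points $x_\beta$ are
legal replies of Bob to this strategy, and each $s_\beta$ is a nonempty subset of $\supp x_\beta$.
Lemma \ref{otherside} shows that $P$ satisfies $(*)$. Take a sequence as in Lemma \ref{diagonal}.
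By Lemma \ref{discrete}, the set $\{x_\beta:\beta<\alpha\}$ is closed and discrete.
\end{proof}

Thus, the game stays undetermined if Alice is only required to produce a somewhere dense set, or
even a set with an accumulation point.

\section{Imposing a field structure}\label{fields}

Let $F$ be a countable field, and let $t_0,t_1,\dots$ be indeterminates. Put
$$K_n=F(t_0,\dots,t_{n-1}),\qquad K=\bigcup_n K_n.$$
View the elements of $K_{n+1}$ as rational functions of $t_n$ over $K_n$, and let $E_n$ consist of
those that are defined and vanish at $t_n=0$. Then $E_n$ is a nonzero vector space over $K_n$, it is
closed under multiplication, and $E_n\cap K_n=\{0\}$. As $E_i\sbst K_n$ for $i<n$, the sum of the
groups $E_n$ is direct. We may therefore take $G$ to be the additive group of $K$.

\begin{lem}\label{fieldtop}
Each $\tau_\xi$ is a field topology on $K$.
\end{lem}
\begin{proof}
Let $f,g\in K$. Let $m$ be any number with $f,g\in K_m$, and put $N=G_{a_\xi\sm m}$.
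For $n\ge m$ we have $K_mE_n\sbst E_n$, and for $i\le n$ we have $E_iE_n\sbst E_n$. Hence
$$(f+N)(g+N)\sbst fg+N,$$
and multiplication is continuous.

Assume that $g\neq0$, and consider an element $g+u_1+\dots+u_r$ of $g+N$, where $u_i\in E_{n_i}$ and
$n_1<\dots<n_r$ are in $a_\xi\sm m$. Let $g_0=g$ and $g_i=g_{i-1}+u_i$. Then $g_{i-1}\in K_{n_i}$, and
$g_i$ takes the value $g_{i-1}$ at $t_{n_i}=0$. By induction, all $g_i$ are nonzero, and $1/g_i$ takes
the value $1/g_{i-1}$ at $t_{n_i}=0$. Thus $1/g_i-1/g_{i-1}\in E_{n_i}$. Summing over $i$, we get
$1/g_r\in 1/g+N$. This shows that inversion is continuous.
\end{proof}

\begin{lem}\label{subseq}
If a sequence converges to $x$ in the gap topology, then some subsequence of it converges to $x$ in
some $\tau_\xi$.
\end{lem}
\begin{proof}
This is clear if $x$ occurs infinitely often, so we may assume that it does not occur at all.
By Lemma \ref{reflect}, $x$ is in the closure of the set of terms with respect to some $\tau_\xi$,
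and $\tau_\xi$ is metrizable.
\end{proof}

\begin{thm}\label{fieldthm}
With the gap topology, the countable field $K$ is a zero-dimensional Hausdorff space, and:
\begin{enumerate}
\item Addition and multiplication are separately continuous, and inversion is continuous on $K\sm\{0\}$.
\item If $x_n\to x$ and $y_n\to y$, then $x_n+y_n\to x+y$ and $x_ny_n\to xy$.
\item For any countably many subsets of $K$, there is a finer, metrizable field topology in which
they have the same closures.
\item $\PP_\alpha(K)$ is undetermined whenever $\omega\le\alpha<\omega_1$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{zerodim}.

(1) By Lemma \ref{fieldtop}, the maps $x\mapsto x+g$, $x\mapsto gx$ and $x\mapsto 1/x$ are continuous
for each $\tau_\xi$. Thus, the preimage of a member of $\tau$ under any of them belongs to every $\tau_\xi$.

(2) Assume that infinitely many products $x_ny_n$ lie outside an open set $U$ containing $xy$.
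Restrict attention to these indices and apply Lemma \ref{subseq} twice. As the topologies $\tau_\xi$
decrease, we obtain a subsequence along which $x_n\to x$ and $y_n\to y$ in the same $\tau_\xi$.
Since $U\in\tau_\xi$, this contradicts Lemma \ref{fieldtop}. Sums are treated in the same way.

(3) and (4) follow from Lemmas \ref{reflect} and \ref{fieldtop}, and Theorem \ref{longthm}.
\end{proof}

\section{Consequences for selection principles}\label{SP}

\subsection{Selective separability}
A space is \emph{R-separable} if for all dense sets $D_n$, $n\in\N$, there are points $x_n\in D_n$
that form a dense set. It is \emph{H-separable} if for all dense sets $D_n$ there are finite sets
$F_n\sbst D_n$ such that each nonempty open set meets all but finitely many of them. These are the
counterparts, for dense sets, of the properties of Rothberger and Hurewicz.

A space is \emph{Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence
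from that set. It is $\alpha_2$ if, for any injective sequences $S_n$, $n\in\N$, converging to a point $x$,
some sequence converging to $x$ has infinite intersection with each $S_n$.

\begin{prop}\label{properties}
Each space that imitates the rationals is R-separable, H-separable, Fr\'echet--Urysohn and $\alpha_2$.
On such a space, ONE has no winning strategy in $\gone(\cD,\cD)$.
\end{prop}
\begin{proof}
A strategy of ONE uses only countably many dense sets, and these remain dense in a finer topology
$\rho$ with a countable base $\{B_n:n\in\N\}$ of nonempty sets. TWO defeats the strategy by selecting a
point of $B_n$ in round $n$. R-separability is a special case. For H-separability, choose $\rho$ for
the sets $D_n$, and take finite $F_n\sbst D_n$ meeting each of $B_0,\dots,B_n$.

If $x$ is in the closure of $A$, then the same holds in a finer metrizable topology, and so a sequence
from $A$ converges to $x$. For $\alpha_2$, take a finer metrizable topology in which $x$ is in the closure
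of each set $S_n\sm\{x\}$. Choose infinite sets $T_n\sbst S_n$ that converge to $x$ in this topology
and lie within distance $2^{-n}$ of $x$. Then $\bigcup_nT_n$ converges to $x$.
\end{proof}

\begin{cor}\label{wspace}
There is a countable, regular, homogeneous Fr\'echet--Urysohn $\alpha_2$ space with no countable
$\pi$-base.\hfill\qed
\end{cor}

\subsection{Finite selections}
On $G$, TWO has no winning strategy even when he is allowed finitely many points per round.
To see this, we need a form of Theorem \ref{gap}(3) for closed families of sets. Facts of this kind
are well known in the theory of gaps \cite{Tod}. We identify $P(\N)$ with the Cantor space.

\begin{lem}\label{closedgap}
Let $C\sbst P(\N)$ be closed, and assume that $c\cap a_\xi$ is finite for all $c\in C$ and all $\xi$.
Then there is $\eta$ such that $b_\eta\sm m\notin C$ for all $m$.
\end{lem}
\begin{proof}
Otherwise, there are $m$ and an uncountable $I\sbst\omega_1$ such that $c_\eta:=b_\eta\sm m\in C$ for
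all $\eta\in I$. After removing countably many indices from $I$, we may assume that for each basic open
set $O\sbst P(\N)$, the set $I_O=\{\eta\in I:c_\eta\in O\}$ is empty or uncountable.
Let $L\sbst C$ be the closure of $\{c_\eta:\eta\in I\}$.

Let $O$ be a basic open set meeting $L$. Then $I_O$ is uncountable, and so the set
$u_O=\bigcup_{\eta\in I_O}c_\eta$ satisfies $b_\zeta\as u_O$ for all $\zeta$. By Theorem \ref{gap}(3),
applied to $\N\sm u_O$, the set $u_O\cap a_\xi$ is infinite for some $\xi$. There are only countably many
sets $O$, so one $\xi$ works for all of them.

It follows that for each $k$, the set $\{c\in L: c\cap a_\xi\not\sbst k\}$ is open and dense in $L$.
By the Baire Category Theorem, some $c\in L$ has infinite intersection with $a_\xi$, a contradiction.
\end{proof}

\begin{thm}\label{finite}
On $G$, each strategy of TWO in $\gfin(\cD,\cD)$ allows a play in which the selected points form a
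closed discrete set. Consequently, $\gone(\cD,\cD)$ and $\gfin(\cD,\cD)$ are both undetermined on $G$.
\end{thm}
\begin{proof}
Fix a strategy of TWO. Let $P$ consist of all sequences of pairs $(D_n,s_n)$, of length at most $\omega$,
in which $D_n$ is dense, and $s_n$ is a finite subset of $\N$ that meets the support of every point in
the reply of TWO to $(D_0,\dots,D_n)$.

We verify $(*)$. Let $p\in P$ be finite. Call a finite set $s$ \emph{available} if $p^\frown(D,s)\in P$
for some $D$, and let $C$ be the family of subsets of $\N$ with no available subset. Then $C$ is closed.
Assume that $c\cap a_\xi$ is infinite. For each $x\in G$, the points $x+e_n$, $n\in c\cap a_\xi$, converge
to $x$. Hence the set
$$D=\{y\in G:\supp y\mbox{ meets }c\}$$
is dense. The reply of TWO to $D$, after the moves listed in $p$, is a finite subset of $D$. Therefore
some finite subset of $c$ is available, and $c\notin C$. Thus, Lemma \ref{closedgap} applies to $C$, and
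its conclusion is $(*)$.

The first assertion now follows from Lemmas \ref{diagonal} and \ref{discrete}. It implies that TWO has
no winning strategy in either game. By Proposition \ref{properties}, TWO can defeat any given strategy of
ONE, in either game, by selecting single points.
\end{proof}

\section{Concluding remarks}\label{remarks}

Two natural improvements of our example are not provable in ZFC. Hru\v{s}\'ak and Ramos-Garc\'ia \cite{HR}
proved that, consistently, every countable Fr\'echet--Urysohn topological group is metrizable. So one cannot
ask for a jointly continuous group operation in Corollary \ref{wspace}. Conversely, Theorem \ref{fieldthm}
shows that their theorem fails, even for regular fields, if joint continuity is weakened to separate continuity
together with joint sequential continuity. Similarly, $\alpha_2$ cannot be replaced by the stronger property
$\alpha_1$, since consistently all countable Fr\'echet--Urysohn $\alpha_1$ spaces are first countable \cite{DS}.

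Hurewicz proved Menger's Conjecture for analytic sets. The standard unfolding argument gives the
corresponding fact here, and explains why an object such as a gap is needed.

\begin{prop}
Let $X$ be a nonempty countable space whose topology is an analytic subset of $P(X)$.
Then $\PP_\omega(X)$ is determined.
\end{prop}
\begin{proof}
Let $\varphi$ map $\N^\N$ continuously onto the family of nonempty open sets. In an auxiliary game, Bob
also names a number $r(n)$ in round $n$, and wins if none of his points is in $\varphi(r)$. If he loses, then
this is decided after finitely many rounds. By the Gale--Stewart Theorem, the auxiliary game is determined.
A winning strategy of Bob in it also wins $\PP_\omega(X)$. A winning strategy of Alice uses countably many
open sets. These form a $\pi$-base, for if $\varphi(r)$ contained none of them, Bob could name $r$ and pick
all his points outside $\varphi(r)$. Apply Lemma \ref{pibase}.
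\end{proof}

The examples of \cite{TZ} include topological fields that keep their covering properties in all finite powers.
Our method does not reach that far. We do not know whether ZFC provides a topological group on which the
point-picking game is undetermined, or a regular space such that the game is undetermined on each of its
finite powers.

\end{document}
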